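\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\retitle}{}
\newtheorem*{restated}{\retitle}
\newenvironment{retheorem}[1]
  {\renewcommand{\retitle}{Theorem~\ref{#1}}\begin{restated}}{\end{restated}}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\from}{\colon}
\newcommand{\wt}{\widetilde}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Int}{Int}

\title{Lifting maps to embeddings in and beyond the metastable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

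\begin{abstract}
We study when a map $f \from P \to Q$ is the projection of an embedding $P \to Q \times \R^k$. A
necessary condition is that the space of double points of $f$ admits an equivariant map to
$S^{k-1}$. We prove that this condition is sufficient for every non-degenerate simplicial map whose
triple points have dimension at most $2k-3$, and for generic smooth maps $N^n \to M^m$, $m \geq n$,
in the whole metastable range $2(m+k) \geq 3(n+1)$. The latter result settles a conjecture of
S.~Melikhov in a stronger form.

Beyond these bounds there is no computable criterion. For every $k \geq 2$, we reduce Hilbert's
tenth problem over $\Q$, recently shown to be undecidable, to the lifting problem for maps between
$(2k-2)$-dimensional complexes. We do the same for generic immersions of closed $n$-manifolds into
$\R^m$, for all $m > n$ with $2(m+k) < 3(n+1)$. For complexes and $k=2$, we also give a reduction
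from the classical problem over $\Z$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $f \from P \to Q$ be a continuous map with $P$ compact. A \emph{$k$-lifting} of $f$ is a map
$h \from P \to \R^k$ for which $f \times h \from P \to Q \times \R^k$ is an embedding. Maps that
have a $k$-lifting are known as $k$-prems, and the basic problem of their theory is to recognise
them. Put
\[
  \Delta_f = \{ (x,x') \in P \times P \mid x \neq x',\ f(x) = f(x') \}.
\]
A $k$-lifting $h$ gives a map $\wt{h} \from \Delta_f \to S^{k-1}$, which sends $(x,x')$ to the
direction of $h(x)-h(x')$. It is equivariant with respect to the exchange of the two points and the
antipodal involution. We say that $f$ satisfies the \emph{double point condition} if some
equivariant map $\Delta_f \to S^{k-1}$ exists.

The case $k=1$ is well understood. Correcting a claim of Po\'enaru, Gorelov~\cite{gorelov} showed
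that a non-degenerate simplicial map has a $1$-lifting exactly when it satisfies the double point
condition and a certain 3-CNF formula $\Gamma_f$ is satisfiable. He also realised essentially all
possible formulas by generic immersions of surfaces. For generic surfaces in $3$-space, the problem
is NP-complete by a theorem of Ben Hadar~\cite{benhadar}.

For $k \geq 2$, the main general result is due to Melikhov~\cite[Theorem~1]{mel2}. It concerns
generic maps $N^n \to M^m$, $m \geq n$, in the \emph{metastable range} $2(m+k) \geq 3(n+1)$. It
says that the double point condition is sufficient for piecewise linear maps to manifolds, for
smooth maps having only fold singularities, and for smooth maps with $3n-2m \leq k$. Melikhov
conjectured that the last restriction can be weakened to $4n-3m \leq k$, the difficulty being the
singularities more complicated than folds; see~\cite[\S1]{mel2}. He also asked whether a stable
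smooth map with a continuous $k$-lifting must have a smooth one~\cite[\S1]{mel1}. Outside the
metastable range, we know of no earlier criterion for $k \geq 2$, and of no result on decidability.

The starting point of this paper is the shape of the clauses of $\Gamma_f$. They say that at a
triple point $\{x,x',x''\}$ the three signs $\wt{h}(x,x')$, $\wt{h}(x',x'')$, $\wt{h}(x'',x)$ are
not all equal. The same is true of the three unit vectors for any $k$. Since the diagonal of
$(S^{k-1})^3$ has codimension $2k-2$, this constraint should become visible when the triple points
reach dimension $2k-2$. We prove that below this dimension there is no obstruction other than the
double point condition, and that in this dimension the constraint already encodes arbitrary
Diophantine equations.

\subsection{Structure}

The second section contains the positive results. For a non-degenerate simplicial map $f$, let
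$t(f)$ be the dimension of the set of points with at least three preimages, with $t(f)=-1$ if there
are none. The following theorem makes no assumption of genericity.

\begin{retheorem}{thm:pl}
Let $f \from K \to L$ be a non-degenerate simplicial map with $t(f) \leq 2k-3$. Then $f$ has a
$k$-lifting if and only if it satisfies the double point condition. If $t(f) \leq 2k-4$, then
$h \mapsto \wt{h}$ is a bijection between isotopy classes of $k$-liftings and equivariant homotopy
classes of maps $\Delta_f \to S^{k-1}$.
\end{retheorem}

The same method handles arbitrary singularities of generic smooth maps. The next theorem proves
Melikhov's conjecture, with no restriction on $4n-3m$, and answers his question throughout the
metastable range.

\begin{retheorem}{thm:smooth}
Let $N^n$ be a closed manifold, $m \geq n$, and $2(m+k) \geq 3(n+1)$. A generic or stable smooth map
$f \from N \to M^m$ lifts to a smooth embedding $N \to M \times \R^k$ if and only if it satisfies
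the double point condition.
\end{retheorem}

Both proofs compare liftings with equivariant maps over one point of the target at a time, much as
Haefliger and Hirsch~\cite{hh} did for immersions. Michael's selection theorem then assembles the
pointwise solutions.

In the third section we turn to algorithms. We use the following theorem from a recent preprint of
OpenAI~\cite{openai}: \emph{no algorithm decides whether a polynomial with integer coefficients, in
any number of variables, has a rational zero}. Our reductions from this problem are independent
of~\cite{openai}, which is needed only to conclude undecidability.

\begin{retheorem}{thm:dichotomy}
Fix $k \geq 2$ and $n$. The existence of a $k$-lifting of a non-degenerate simplicial map between
complexes of dimension at most $n$ is decidable in polynomial time if $n \leq 2k-3$. It is
undecidable if $n \geq 2k-2$, even for immersions that satisfy the double point condition and have
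at most three preimages over each point.
\end{retheorem}

For $k=2$, we give in \cref{thm:braids} a second proof of undecidability, which uses only Hilbert's
tenth problem over $\Z$.

In the last section we transfer the construction to closed manifolds in Euclidean space.

\begin{retheorem}{thm:immersions}
Fix $k \geq 2$ and $m > n$ with $2(m+k) < 3(n+1)$. No algorithm decides whether a generic immersion
of a closed $n$-manifold into $\R^m$ lifts to an embedding into $\R^{m+k}$, even among immersions
that satisfy the double point condition.
\end{retheorem}

The smallest case is that of hypersurfaces in $\R^5$ and embeddings into $\R^7$. For even $k$, the
problem for generic immersions turns out to be decidable exactly in the metastable range
(\cref{thm:parity}).

The encoding of quadratic equations by Whitehead products is due to \v{C}adek, Kr\v{c}\'al,
Matou\v{s}ek, Vok\v{r}\'inek and Wagner~\cite{ckmvw}. Filakovsk\'y, Wagner and Zhechev~\cite{fwz}
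proposed to apply it to the embeddability of complexes in Euclidean space. Skopenkov~\cite{skop}
pointed out that their construction controls a linking number only modulo two, and formulated
Diophantine problems with a parity condition. The same phenomenon is the reason why $\Q$ appears
here. The quadratic relation we use is Arnold's relation~\cite{arnold}, which Arone and
Krushkal~\cite{ak} employed as an obstruction to embedding complexes.

\subsection{Conventions}

Simplicial complexes are finite and are identified with their realisations. A simplicial map is
\emph{non-degenerate} if it is injective on every simplex. A continuous map is an \emph{immersion}
if it is locally injective. A smooth immersion is \emph{generic} if, over each point of the target,
the tangent planes of its sheets are in general position.

Liftings are continuous unless stated otherwise, and isotopies are homotopies through liftings. A
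non-degenerate simplicial map with a continuous $k$-lifting has a piecewise linear one~\cite{mel1}.
For a smooth immersion $f$ of a closed manifold, $\Delta_f$ is compact, so any close smooth
approximation of a lifting gives a smooth embedding.

A map is \emph{$d$-connected} if its homotopy fibres are $(d-1)$-connected, where $(-1)$-connected
means non-empty. Dimension is covering dimension, and a set of negative dimension is empty.

As input to an algorithm, a smooth immersion is a polynomial map on a compact non-singular real
algebraic set, all coefficients being real algebraic numbers.

\section{Sufficiency of the double point condition}

We begin with the comparison over a single point.

\begin{lemma}\label{lemma:conf}
Let $C_1, \dots, C_r \subset \R^k$ be non-empty open convex sets, and let $C^\circ$ be the set of
tuples in $C = C_1 \times \dots \times C_r$ with pairwise distinct entries. The map
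\[
  C^\circ \to \prod_{a<b} \bigl((C_a - C_b) \setminus \{0\}\bigr), \qquad
  w \mapsto (w_a - w_b)_{a<b},
\]
is a homotopy equivalence if $r \leq 2$. It is $(2k-3)$-connected for any $r$ if $k \geq 2$.
\end{lemma}

\begin{proof}
Let $H_{ab} = \{w_a = w_b\}$. The map $C \to C_a - C_b$ has convex fibres and local sections, so a
partition of unity gives a global section. Hence
$C \setminus H_{ab} \to (C_a-C_b) \setminus \{0\}$ is a homotopy equivalence, which proves the first
claim. Each factor of the target is contractible or homotopy equivalent to $S^{k-1}$. The subspaces
$H_{ab}$ have codimension $k$, and any two of them meet in codimension $2k$.

Let $k=2$. Both spaces are connected. A small loop around a generic point of $H_{ab} \cap C$ goes to
a generator in the corresponding factor and to a trivial loop in the others. So the map is
surjective on $\pi_1$.

Let $k \geq 3$, so that both spaces are simply connected. Remove the subspaces from $C$ one at a
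time. If $O$ is the set obtained so far and $H$ is the next subspace, then $O \cup (C \setminus H)$
is the complement in $C$ of finitely many subspaces of codimension $2k$. It is therefore
$(2k-2)$-connected. By the Mayer--Vietoris sequence and induction,
\[
  \wt{H}_i(C^\circ) \cong \bigoplus_{a<b} \wt{H}_i(C \setminus H_{ab}) \qquad (i \leq 2k-3).
\]
By the K\"unneth formula, the right-hand side is the reduced homology of the target in these
degrees. Whitehead's theorem finishes the proof.
\end{proof}

To pass from points to the whole target, we use Michael's theorem~\cite[Theorem~1.2]{michael}. Let
$X$ be a metrisable space of dimension at most $d$, and let $\Phi$ be a lower semicontinuous map
from $X$ to the closed subsets of a complete metric space. Suppose that the sets $\Phi(y)$ are
$(d-1)$-connected and form an equi-locally $(d-1)$-connected family. Then every continuous selection
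of $\Phi$ over a closed subset extends to $X$.

For $\Omega \subset X \times V$, write $\Omega_y = \{v \mid (y,v) \in \Omega\}$. A \emph{section} of
$\Omega$ is a continuous map $w \from X \to V$ with $w(y) \in \Omega_y$ for all $y$.

\begin{lemma}\label{lemma:selection}
Let $X$ be a manifold and $\delta \from V \to W$ a bounded linear map of Banach spaces. Let
$\Omega \subset X \times V$ and $\Omega' \subset X \times W$ be open sets with
$\delta(\Omega_y) \subset \Omega'_y$. Suppose that there are closed sets
$X = X_0 \supset \dots \supset X_s = \varnothing$ and integers $d_j \geq \dim X_j$ such that
$\delta \from \Omega_y \to \Omega'_y$ is $d_j$-connected for $y \in X_j \setminus X_{j+1}$. Then
every section $\varphi$ of $\Omega'$ is homotopic, through sections, to $\delta \circ w$ for some
section $w$ of $\Omega$.
\end{lemma}

\begin{proof}
Let $E$ be the Banach space of pairs $(v,\gamma)$, where $v \in V$ and $\gamma \from [0,1] \to W$ is
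a path with $\gamma(0)=\gamma(1)=0$. Define $\Theta \subset X \times E$ by the conditions
\[
  v \in \Omega_y, \qquad (1-t)\delta v + t\varphi(y) + \gamma(t) \in \Omega'_y
  \quad\text{for all } t \in [0,1].
\]
This set is open, and $\Theta_y$ is the homotopy fibre of $\Omega_y \to \Omega'_y$ over
$\varphi(y)$. We need a section of $\Theta$.

The space $\Theta$ is completely metrisable, and the sets $\Phi(y) = \{y\} \times \Theta_y$ are
closed in it. The map $\Phi$ is lower semicontinuous because $\Theta$ is open. The products
$O \times B \subset \Theta$, with $O$ open and $B$ an open ball, form a base, and they meet each
$\Phi(y)$ in a convex or empty set. So the family is equi-locally connected in all dimensions.

Suppose that we have a section over $X_{j+1}$. By Dugundji's extension theorem, it extends to a map
$X \to E$. This map is still a section over some closed neighbourhood $A$ of $X_{j+1}$. The set
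$X' = X_j \setminus \Int A$ has dimension at most $d_j$, and the fibres over it are
$(d_j-1)$-connected. By Michael's theorem, the section extends from $X' \cap A$ to $X'$. This gives
a section over $X_j$, and we conclude by descending induction on $j$.
\end{proof}

\begin{theorem}\label{thm:pl}
Let $f \from K \to L$ be a non-degenerate simplicial map with $t(f) \leq 2k-3$. Then $f$ has a
$k$-lifting if and only if it satisfies the double point condition. If $t(f) \leq 2k-4$, then
$h \mapsto \wt{h}$ is a bijection between isotopy classes of $k$-liftings and equivariant homotopy
classes of maps $\Delta_f \to S^{k-1}$.
\end{theorem}

\begin{proof}
We prove a relative statement for $t(f) \leq 2k-3$. Let $h$ be a lifting of the part of $f$ over a
subcomplex $L_0$, and let $u \from \Delta_f \to S^{k-1}$ be an equivariant extension of $\wt{h}$.
We claim that $h$ extends to a lifting of $f$ whose associated map is equivariantly homotopic to
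$u$. The case $L_0 = \varnothing$ gives existence and surjectivity. Injectivity follows by applying
the claim to $f \times \id_{[0,1]}$ and $L \times \{0,1\}$.

We add simplices to $L_0$ one at a time. Let $\sigma \not\subset L_0$ be a simplex with
$\partial\sigma \subset L_0$, and let $X$ be its interior. Number the simplices of $K$ over $\sigma$
by $1, \dots, r$. For $y \in \sigma$, let $y_a$ be the point over $y$ in the $a$-th of them. Extend
the map $y \mapsto h(y_a)$ from $\partial\sigma$ to a map $g_a \from \sigma \to \R^k$. For
$y \in X$, let $d(y)$ be the distance to $\partial\sigma$, or $1$ if $\sigma$ is a vertex. Put
\begin{align*}
  \varphi_{ab}(y) &= \bigl(|g_a(y)-g_b(y)| + d(y)\bigr)\, u(y_a,y_b), \\
  \rho(y) &= d(y) + \sum_{a<b} \bigl|\varphi_{ab}(y) - g_a(y) + g_b(y)\bigr|.
\end{align*}
Then $\rho(y) \to 0$ as $y$ tends to a point $z \in \partial\sigma$. Indeed, if $z_a \neq z_b$, then
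$\varphi_{ab}(y) \to g_a(z)-g_b(z)$ because $u$ extends $\wt{h}$. If $z_a = z_b$, then both
$\varphi_{ab}(y)$ and $g_a(y)-g_b(y)$ tend to zero.

Let $C_a(y)$ be the open ball of radius $\rho(y)$ about $g_a(y)$. Let $\Omega_y \to \Omega'_y$ be
the map of \cref{lemma:conf} for these balls. The sets $\Omega$ and $\Omega'$ are open, and
$(\varphi_{ab})$ is a section of $\Omega'$. Either $r \leq 2$ or $\dim X \leq 2k-3$, so
\cref{lemma:selection} applies. It gives pairwise distinct points $w_a(y) \in C_a(y)$ and paths from
$w_a(y)-w_b(y)$ to $\varphi_{ab}(y)$ in $(C_a(y)-C_b(y)) \setminus \{0\}$, all continuous in
$y \in X$.

Put $h(y_a) = w_a(y)$. Since $\rho \to 0$ at $\partial\sigma$, this is a continuous lifting over
$L_0 \cup \sigma$. The directions of the paths give an equivariant homotopy from $\wt{h}$ to $u$
over $X$. It extends continuously by the constant homotopy over $L_0$: if $y \to z$ and
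$z_a \neq z_b$, the ball $C_a(y)-C_b(y)$ shrinks to the non-zero vector $h(z_a)-h(z_b)$.

The part of $\Delta_f$ over $L_0 \cup \sigma$ is a closed invariant subpolyhedron, and the
involution is free. So the homotopy extends equivariantly to $\Delta_f$. After this homotopy, $u$
again extends $\wt{h}$, and we can pass to the next simplex.
\end{proof}

We now consider a smooth map $f \from N^n \to M^m$, where $N$ is closed and $c = m-n \geq 0$. Embed
$N$ in a Euclidean space. Let $\check{N}$ be the closure of the set of triples
$\bigl(x,x',\frac{x-x'}{|x-x'|}\bigr)$ with $x \neq x'$ in $N$. It is obtained by adding the unit
tangent vectors $(x,v)$ of $N$. Put
\[
  \check\Delta_f = \Delta_f \cup \{ (x,v) \mid v \in \ker df_x,\ |v|=1 \} \subset \check{N}.
\]
This set is compact, and the involution extends to it by $v \mapsto -v$. Let $\Sigma_j$ be the
compact set of points at which $\dim \ker df \geq j$. The next lemma collects the standard
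properties that we require of a \emph{generic} map.

\begin{lemma}\label{lemma:generic}
The following hold for an open dense set of smooth maps $N \to M$, and for all stable maps:
\begin{enumerate}
\item every point has finitely many preimages;
\item the closure $D$ of the set of points with at least three preimages has dimension at most
  $n-2c$;
\item $\dim f(\Sigma_j) \leq n - j(c+j)$ for all $j$;
\item $\check\Delta_f$ is a manifold with boundary whose interior is $\Delta_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (4) is Ronga's transversality theorem; see~\cite{ronga} and the appendix on multijet
transversality in~\cite{mel2}. Property (3) follows from the transversality of the $1$-jet of $f$ to
the stratification by rank. Here and below we use that smooth maps do not raise Hausdorff dimension,
which bounds covering dimension. As $N$ is compact, both transversality conditions are open and
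dense.

Property (1) holds on a residual set by Tougeron's theorem~\cite[Chapter~VII]{gg}. For (2), take $f$
in the residual set given by the multijet transversality theorem, and consider a convergent sequence
of triples of distinct points with a common image. There are three possibilities for its limit.
\begin{itemize}
\item It consists of three distinct points. Such triples have dimension $n-2c$.
\item It consists of a singular point and another point with the same image. Such pairs have
  dimension at most $n-2c-1$.
\item It is a single singular point. This point is not a fold, since a fold is locally at most
  two-to-one. Such points have dimension at most $n-2c-2$.
\end{itemize}
So (2) also holds on a residual set. Properties (1) and (2) are invariant under topological
equivalence. Hence they hold for all topologically stable maps, which contain an open dense set by
the Thom--Mather theorem~\cite{gwpl}.

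Finally, all four properties are invariant under smooth equivalence and hold on a dense set, so they
hold for stable maps.
\end{proof}

\begin{theorem}\label{thm:smooth}
Let $N^n$ be a closed manifold, $m \geq n$, and $2(m+k) \geq 3(n+1)$. A generic or stable smooth map
$f \from N \to M^m$ lifts to a smooth embedding $N \to M \times \R^k$ if and only if it satisfies
the double point condition.
\end{theorem}

\begin{proof}
Only sufficiency needs a proof. The hypothesis on dimensions reads $n-2c \leq 2k-3$. Let
$V = C^1(N,\R^k)$, and let $W$ be the Banach space of continuous equivariant maps
$\check\Delta_f \to \R^k$. Define a bounded operator $\delta \from V \to W$ by
\[
  \delta h(x,x') = \frac{h(x)-h(x')}{|x-x'|}, \qquad \delta h(x,v) = dh_x(v).
\]
For $y \in M$, let $\Omega'_y$ consist of the elements of $W$ with no zeros over $y$, and put
$\Omega_y = \delta^{-1}(\Omega'_y)$. Since $\check\Delta_f$ is compact, $\Omega$ and $\Omega'$ are
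open. An equivariant collar pushes $\check\Delta_f$ into $\Delta_f$. So the double point condition
gives a nowhere zero element of $W$, that is, a constant section of $\Omega'$.

Let $f^{-1}(y) = \{x_1, \dots, x_r\}$ and $E_a = \ker df_{x_a}$. Record the values $h(x_a)$ and the
restrictions $dh|_{E_a}$ of an element $h \in V$, and restrict the elements of $W$ to the part of
$\check\Delta_f$ over $y$. Both operations are linear surjections with continuous sections. They
identify $\Omega_y \to \Omega'_y$, up to homotopy equivalence, with the product of the following
maps:
\begin{itemize}
\item the map of \cref{lemma:conf} with $C_1 = \dots = C_r = \R^k$;
\item for each $a$, the inclusion of the space of linear monomorphisms $E_a \to \R^k$ into the space
  of odd maps from the unit sphere of $E_a$ to $\R^k \setminus \{0\}$.
\end{itemize}
The latter inclusion is a homeomorphism if $\dim E_a \leq 1$. If $\dim E_a = j < k$, it is
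$(2(k-j)-1)$-connected by a lemma of Haefliger and Hirsch~\cite[\S1]{hh}.

Put $X_0 = M$, $X_1 = D \cup f(\Sigma_2)$, and $X_j = f(\Sigma_j)$ for $j \geq 2$. Put $d_0 = m$,
and $d_j = 2(k-j)-1$ for $j \geq 1$. For $j \geq 2$ we have
\[
  \dim X_j \leq n - j(c+j) \leq n-2c-j^2 \leq 2k-3-j^2 \leq d_j .
\]
Also $\dim X_1 \leq 2k-3 = d_1$. In particular, $X_k = \varnothing$. The map
$\Omega_y \to \Omega'_y$ is a homotopy equivalence for $y \notin X_1$, and it is $d_j$-connected for
$y \in X_j \setminus X_{j+1}$. By \cref{lemma:selection}, $\Omega$ has a section $w$.

As $\Omega$ is open, we may approximate $w$ over $f(N)$ and assume that
$w(y) = \sum_i \chi_i(y) h_i$ there, where the sum is finite and $\chi_i \from M \to \R$ and
$h_i \from N \to \R^k$ are smooth. Put
\[
  h(x) = \sum_i \chi_i(f(x))\, h_i(x).
\]
On $f^{-1}(y)$, the maps $h$ and $w(y)$ have the same values and the same derivatives along
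$\ker df$. Since $w(y) \in \Omega_y$, the map $f \times h$ is an injective smooth immersion.
\end{proof}

\section{Liftings and Diophantine equations}

From now on, $k \geq 2$ and $l = k-1$. We first bring Diophantine equations to a form suited to
triple points.

\begin{definition}[block system]
A \emph{block system} $\Sy$ has finitely many integer unknowns, divided into blocks of four. The
unknowns $(x_1,y_1,x_2,y_2)$ of each block are subject to the equation
\[
  x_1y_1 + x_2y_2 = 0 .
\]
In addition, $\Sy$ contains finitely many homogeneous linear equations with integer coefficients,
which may involve several blocks. One unknown $e$ is distinguished. A solution is \emph{odd} if $e$
is odd.
\end{definition}

\begin{lemma}\label{lemma:system}
Given a polynomial $P$ with integer coefficients, one can compute a block system that has an odd
solution if and only if $P$ has a rational zero. Its linear equations alone have a solution with
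$e=1$.
\end{lemma}

\begin{proof}
Let $R$ be the ring of fractions with odd denominator. Let $P^h(a_1, \dots, a_r, b)$ be the
homogenisation of $P$, and put
\[
  G = (P^h)^2 + (bv - u^2 - 7)^2 .
\]
A zero of $G$ over $R$ has $b \neq 0$, so it gives a rational zero of $P$. Conversely, a rational
zero of $P$ gives an integer zero of $P^h$ with $b \neq 0$. As $-7$ is a square modulo every power
of two, there is an integer $u$ with $v = (u^2+7)/b \in R$. Thus $P$ has a rational zero if and only
if $G$ has a zero over $R$.

Write down a computation of $G$ in steps $z_1, \dots, z_p$. Each step is a variable of $G$, the
constant $1$, or a sum, difference or product of two earlier steps. Let the last step be the product
$G \cdot 1$. Regard $e$ and each $z_i$ as the first unknown of a separate block, and equate the
other three unknowns of these blocks to zero. Impose $z_i = e$ for a constant step, and
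$z_i = z_a \pm z_b$ for a sum or difference. For a product step $z_i = z_az_b$, add a new block and
equate its unknowns to $(z_a, z_b, -z_i, e)$. Finally, impose $z_p = 0$.

For a solution with $e \neq 0$, the numbers $z_i/e$ are the values of the steps at a zero of $G$.
Conversely, the values of the steps at a zero over $R$, multiplied by a common odd denominator $e$,
form an odd solution. To solve the linear equations alone, put $e=1$, give the value zero to all
variable and product steps, and compute the other unknowns.
\end{proof}

Each block will be represented by the $2l$-manifold
$T = (S^l \times S^l) \mathbin{\#} (S^l \times S^l)$. Let $A_i$ and $B_i$ be the two factor spheres
of its $i$-th summand. We orient them so that the top cell of $T$ is attached by the sum of Whitehead
products $[A_1,B_1] + [A_2,B_2]$, or by the product of commutators if $l=1$.

Let $h_0,h_1,h_2 \from T \to \R^k$ be maps that are pairwise distinct at every point. For
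$j \in \Z/3$, let $u_j \from T \to S^l$ be the direction of $h_{j+1}-h_{j+2}$. Let
$\omega_j \in H^l(T;\Z)$ be the pullback of the fundamental class under $u_j$.

\begin{lemma}\label{lemma:block}
Let $x_1,y_1,x_2,y_2$ be integers. A triple $h_0,h_1,h_2$ with
\begin{equation}\label{eq:block}
  \omega_0 = 0, \quad \omega_1(A_i) = x_i, \quad \omega_1(B_i) = 0, \quad
  \omega_2(A_i) = 0, \quad \omega_2(B_i) = y_i \qquad (i=1,2)
\end{equation}
exists if and only if $x_1y_1+x_2y_2=0$.
\end{lemma}

\begin{proof}
The three differences sum to zero, so $(u_0,u_1,u_2)$ misses the diagonal of $(S^l)^3$. Pulling back
the Poincar\'e dual of the diagonal, we obtain Arnold's relation
$\pm\omega_0\omega_1 \pm \omega_1\omega_2 \pm \omega_2\omega_0 = 0$. Under \eqref{eq:block}, its
value on $[T]$ is $\pm(x_1y_1+x_2y_2)$.

For the converse, let $h_1$ and $h_2$ be distinct constants. The complement of these two points is
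homotopy equivalent to $S^l \vee S^l$. We need a map $h_0 \from T \to S^l \vee S^l$ that pulls the
two basic classes back to the prescribed $\omega_1$ and $\omega_2$.

If $l \geq 2$, let $\mu_1,\mu_2$ be the corresponding generators of $\pi_l(S^l \vee S^l)$. Send
$A_i$ to $x_i\mu_1$ and $B_i$ to $y_i\mu_2$. The attaching map of the top cell goes to
$(x_1y_1+x_2y_2)[\mu_1,\mu_2] = 0$, so the map extends to $T$.

If $l=1$, the equality $\omega_1\omega_2=0$ implies that both classes lie in a Lagrangian direct
summand $\Lambda \subset H^1(T;\Z)$. The collapse $T \to A_1 \vee A_2$ has such a summand as its
image in cohomology. The symplectic group acts transitively on these summands, and its elements are
induced by homeomorphisms of $T$. Hence some map $T \to S^1 \vee S^1$ has image $\Lambda$ in
cohomology. It remains to compose it with a suitable self-map of $S^1 \vee S^1$.
\end{proof}

The parity of $e$ will be enforced by a closed $(l+1)$-manifold $Z$ with two line bundles
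$\lambda_1,\lambda_2$.\footnote{In this section, $\RP^{l+1}$ would do for all $l$. The distinction
by parity is needed for hypersurfaces in \cref{lemma:capsheets}.}
\begin{itemize}
\item For odd $l$, let $Z = \RP^{l+1}$, with $\lambda_1$ tautological and $\lambda_2$ trivial.
\item For even $l$, let $Z = \RP^l \times \RP^1$, with $\lambda_1$ and $\lambda_2$ the tautological
  bundles of the factors.
\end{itemize}
Let $\wt{Z} \to Z$ be the double covering whose fibre consists of the two isometries from the fibre
of $\lambda_1$ to that of $\lambda_2$. Let $Z^\circ$ be $Z$ with an open disc removed, and let
$\wt{Z}^\circ$ be its preimage. The boundary of $\wt{Z}^\circ$ consists of two $l$-spheres.

\begin{lemma}\label{lemma:cap}
The degrees of equivariant maps $\wt{Z}^\circ \to S^l$ on a given boundary sphere are exactly the
odd integers.
\end{lemma}

\begin{proof}
Such maps are the unit sections over $Z^\circ$ of the bundle
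$E = (\lambda_1 \otimes \lambda_2)^{\oplus(l+1)}$. Put $a = w_1(\lambda_1)$ and
$b = w_1(\lambda_2)$. The class $w_{l+1}(E) = (a+b)^{l+1}$ equals $a^{l+1}$ for odd $l$ and $a^lb$
for even $l$, so it is non-zero. Hence a generic section of $E$ over $Z$ has an odd number of zeros.
Extending a unit section generically over the disc, we see that its degree is odd.

Conversely, the zeros of a generic section can be moved into the disc, so some odd degree occurs.
The class $w_1(Z)+w_1(E)$ equals $a$ for odd $l$ and $b$ for even $l$, so it is non-zero on some
loop. Create a pair of zeros of opposite signs in the disc, and carry one of them around this loop.
Its sign is reversed. This changes the degree by $2$ or by $-2$, according to which zero we chose.
\end{proof}

We now associate a map $f_\Sy \from K \to L$ with a block system $\Sy$.

Take a copy of $T$ for each block, covered by three sheets $T \times \Z/3$. Regard the twelve symbols
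$\omega_j(A_i)$, $\omega_j(B_i)$ of this copy as unknowns. Following \eqref{eq:block}, identify four
of them with the unknowns of the block, and add to $\Sy$ the linear equations saying that the other
eight vanish. Write each linear equation as a sum of terms $\pm z$, repeating an unknown $z$ as often
as needed.

For each term $\pm\omega_j(A_i)$ or $\pm\omega_j(B_i)$, choose a new parallel copy $S \subset T$ of
the sphere concerned, and attach an $(l+1)$-disc to $T$ along $S$. Cover this disc by two sheets.
Attach the first to $T \times \{j+1\}$ and the second to $T \times \{j+2\}$. We call $(S,j)$ a
\emph{port}.

For each equation, take the interior connected sum of the discs of its terms, joining first sheets
to first sheets. Choose the orientations so that the boundary of the resulting sphere with holes is
the sum of the spheres $S$ with the signs of their terms. Finally, make one more port for the unknown
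$e$, and take the connected sum of its disc with $Z$. This piece is a copy of $Z^\circ$, covered by
$\wt{Z}^\circ$.

Let $Y$ be the union of the attached $(l+1)$-manifolds and $\wt{Y}$ its double covering. We have
obtained a map
\[
  f_\Sy \from K = \Bigl(\bigsqcup T \times \Z/3\Bigr) \cup \wt{Y}
  \longrightarrow L = \Bigl(\bigsqcup T\Bigr) \cup Y .
\]
Both polyhedra have dimension $2l$, since $l+1 \leq 2l$. The map is a surjective immersion with at
most three preimages over each point. It is glued from standard pieces, so a triangulation of it can
be computed from $\Sy$.

\begin{lemma}\label{lemma:model}
The map $f_\Sy$ has a $k$-lifting if and only if $\Sy$ has an odd solution. It satisfies the double
point condition if the linear equations of $\Sy$ have an odd solution.
\end{lemma}

\begin{proof}
A lifting over the copies of $T$ is a triple $h_0,h_1,h_2$ for each copy, and it assigns values to
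all the unknowns. Let us see when it extends over $Y$. A map $\wt{Y} \to \R^k$ is the sum of an even
and an odd part with respect to the covering involution. It separates the sheets exactly when the odd
part has no zeros. The even part always extends from the boundary.

At a port $(S,j)$, the odd part has degree $\omega_j(S)$ on the first sheet. By Hopf's theorem, it
extends without zeros over a sphere with holes if and only if the corresponding linear equation
holds. By \cref{lemma:cap}, it extends without zeros over $Z^\circ$ if and only if $e$ is odd.
Together with \cref{lemma:block}, this proves the first claim.

An equivariant map on $\Delta_{f_\Sy}$ consists of three arbitrary maps $u_j \from T \to S^l$ for
each copy of $T$, and an odd extension over $\wt{Y}$. Any values in \eqref{eq:block} are realised by
such maps: take $u_0$ constant, let $u_1$ factor through the collapse $T \to A_1 \vee A_2$, and let
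$u_2$ factor through $T \to B_1 \vee B_2$. The extension exists by the preceding paragraph.
\end{proof}

\begin{example}
Let $\Sy$ have one block, with $e=x_1$ and the equations $x_1=y_1$ and $x_2=y_2=0$. The linear
equations allow $e=1$, but the quadratic one reads $e^2=0$. So $f_\Sy$ satisfies the double point
condition and has no $k$-lifting. As $t(f_\Sy)=2k-2$, the bound $2k-3$ in \cref{thm:pl} is sharp.
\end{example}

\begin{theorem}\label{thm:dichotomy}
Fix $k \geq 2$ and $n$. The existence of a $k$-lifting of a non-degenerate simplicial map between
complexes of dimension at most $n$ is decidable in polynomial time if $n \leq 2k-3$. It is
undecidable if $n \geq 2k-2$, even for immersions that satisfy the double point condition and have
at most three preimages over each point.
\end{theorem}

\begin{proof}
For $n \geq 2k-2$, \cref{lemma:system,lemma:model} reduce the existence of rational zeros to this
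problem.

Let $n \leq 2k-3$. By \cref{thm:pl}, we only have to test the double point condition. The pairs of
points with equal images form a simplicial complex in which the diagonal is a full subcomplex. Hence
$\Delta_f$ equivariantly deformation retracts onto the subcomplex spanned by the other vertices. This
is the complex $K^{(2)}_f$ of~\cite{gorelov}. It has polynomial size and dimension at most $2k-3$.
For $k=2$, it is a graph with a free involution, so the condition always holds. For fixed
$k \geq 3$, the existence of an equivariant map to $S^{k-1}$ from a free $\Z/2$-complex of dimension
at most $2k-3$ is decidable in polynomial time~\cite{ckv}.
\end{proof}

When $k=2$, the rigidity of braid groups lets us force $e = \pm 1$.

\begin{theorem}\label{thm:braids}
Hilbert's tenth problem over $\Z$ reduces to the existence of a $2$-lifting of a simplicial
immersion between $2$-complexes. Thus the latter problem is undecidable already by the theorem of
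Davis, Putnam, Robinson and Matiyasevich~\cite{mat}.
\end{theorem}

\begin{proof}
Given a polynomial $G$, form $\Sy$ from a computation of $G$ as in the proof of
\cref{lemma:system}. An integer zero of $G$ gives a solution with $e=1$, and a solution with
$e=\pm1$ gives an integer zero.

Let $X$ be the $2$-complex of the Artin presentation of the braid group $\mathrm{Br}_7$, with an
extra generator $s$ and the relation $s=\sigma_1^2$. The projection $\mathrm{Br}_7 \to S_7$ defines
a seven-fold covering of $X$, which is trivial over the circle $s$. A $2$-lifting of this covering
induces an endomorphism of $\mathrm{Br}_7$ that commutes with the projection to $S_7$. The identity
endomorphism arises in this way, from a map of $X$ to the unordered configuration space of the plane.

By Castel's theorem~\cite{castel}, an endomorphism of $\mathrm{Br}_7$ with non-cyclic image has the
form $\sigma_i \mapsto \gamma\sigma_i^{\varepsilon}\gamma^{-1}z$, where $\varepsilon=\pm1$ and $z$ is
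central. In our case $\gamma$ is pure, because $z$ is pure and $S_7$ has trivial centre. Let
$n_{ab}$ be the winding number of the sheets $a$ and $b$ along $s$. It is the linking number of the
corresponding strands of $\gamma\sigma_1^{2\varepsilon}\gamma^{-1}z^2$. A central braid links all
pairs of strands equally, so $n_{12}-n_{13} = \varepsilon$.

In the construction of $f_\Sy$, omit $Z^\circ$ and add the covering of $X$. Make two ports along
$s$, one with the sheets $1,2$ and one with the sheets $1,3$. Use them to attach a sphere with three
holes for the equation $e = n_{12}-n_{13}$. By the proof of \cref{lemma:model}, the new map has a
$2$-lifting if and only if $G$ has an integer zero.
\end{proof}

\section{Generic immersions into Euclidean space}

Let $c = m-n \geq 1$. The inequality $2(m+k) < 3(n+1)$ is equivalent to $m \geq 2l+3c$. Under this
assumption, we will extend $f_\Sy$ to a generic immersion of a closed manifold. This creates new
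multiple points, and the following relation expresses that they do no harm.

\begin{definition}[domination]
Let $f \from P \to Q$ and $f' \from P' \to Q'$ be immersions with compact domains. We write
$f \preceq f'$ if there are continuous maps $\alpha \from P \to P'$ and $\psi \from P \to \R$ such
that, for all $(x,x') \in \Delta_f$,
\[
  f'(\alpha(x)) = f'(\alpha(x')) \quad\text{and}\quad
  (\alpha(x),\psi(x)) \neq (\alpha(x'),\psi(x')).
\]
\end{definition}

\begin{lemma}\label{lemma:domination}
Let $f \preceq f'$. If $f'$ has a $k$-lifting, so does $f$. If $f'$ satisfies the double point
condition, so does $f$.
\end{lemma}

\begin{proof}
The space $\Delta_f$ is compact. Since $f'$ is an immersion, the pairs with $\alpha(x)=\alpha(x')$
form an open and closed subset of it. Fix $v \in S^{k-1}$. If $h'$ is a lifting of $f'$, then
$h' \circ \alpha + \varepsilon\psi v$ is a lifting of $f$ for small $\varepsilon>0$. For the second
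claim, send the pairs with $\alpha(x)=\alpha(x')$ to $\pm v$ according to the sign of
$\psi(x)-\psi(x')$, and map the other pairs through $\Delta_{f'}$.
\end{proof}

Let $Y$ be an $(l+1)$-manifold immersed in $\R^m$, with a double covering $\wt{Y}$. A \emph{sheet
field} assigns to each point $y' \in \wt{Y}$ over $y \in Y$ an $n$-plane $\xi(y') \supset T_yY$,
depending smoothly on $y'$, so that the two planes over each point of $Y$ are transverse.

To specify a sheet field, it is enough to give $c$-planes $\nu(y')$ such that the sum
$T_yY + \nu(y') + \nu(y'')$ is direct, where $y',y''$ are the two points over $y$. One then takes
$\xi = T_yY \oplus (T_yY+\nu)^\perp$. Every sheet field arises in this way, from $\nu = \xi^\perp$.
The condition on $\nu$ is preserved by $C^1$-small perturbations of the immersion.

\begin{lemma}\label{lemma:capsheets}
If $m \geq 2l+2c+2$ or $m \geq 2l+3c$, then $Z$ has an immersion into $\R^m$ with a sheet field on
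$\wt{Z}$.
\end{lemma}

\begin{proof}
It suffices to find an immersion whose normal bundle contains
$(\lambda_1 \oplus \lambda_2)^{\oplus c}$. Indeed, to an isometry $u \in \wt{Z}$ we then assign the
sum of $c$ copies of its graph, and the graphs of $u$ and $-u$ are complementary.

If $m \geq 2l+2c+2$, any immersion will do, since the Stiefel manifold of $2c$-frames in
$\R^{m-l-1}$ is $l$-connected. The only remaining case is $c=1$, $m=2l+3$.

By Cohen's theorem~\cite{cohen}, a closed manifold of dimension $q>1$ immerses in $\R^{2q-s}$, where
$s$ is the number of ones in the binary expansion of $q$. In particular, $\RP^{p+1}$ immerses in
$\R^{2p}$ for even $p \geq 2$. By restriction, $\RP^p$ has an immersion into $\R^{2p}$ whose normal
bundle contains the tautological line bundle. For odd $l$, take $p=l+1$ and compose with
$\R^{2l+2} \subset \R^{2l+3}$. For even $l$, take $p=l$ and multiply by the core circle of a
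M\"obius band in $\R^3$.
\end{proof}

\begin{lemma}\label{lemma:realisation}
If $m \geq 2l+3c$, then for every block system $\Sy$ there is a generic immersion
$g \from N^n \to \R^m$ of a closed manifold with $f_\Sy \preceq g \preceq f_\Sy$.
\end{lemma}

\begin{proof}
Write $f = f_\Sy$. We embed $L$ in $\R^m$, thicken $K$ to an open $m$-manifold, and construct $N$
over this thickening.

\emph{Step 1: the blocks.} Write $\R^m = \R^{2l+1} \times \R^q$. Embed the copies of $T$ in disjoint
balls of $\R^{2l+1}$, each as the boundary of a boundary connected sum of two unknotted copies of
$D^{l+1} \times S^l$. Within these balls, the parallel copies of $A_i$ bound discs inside $T$, and
those of $B_i$ bound discs outside $T$. We choose the discs to consist of normal segments near $T$.
Let $\tau$ be a smooth function on $\R^{2l+1}$ that equals the signed distance to $T$ near each copy.
It identifies a tubular neighbourhood of $T$ in $\R^m$ with $T \times O$, where $O$ is a small ball
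about the origin in $\R \times \R^q$.

Since $q+1 \geq 3c$, we can choose three independent vectors $d_j = (1,v_j)$ in $\R \times \R^q$,
and three subspaces $\Lambda_i$ of codimension $c$ in general position, such that
$d_j \in \Lambda_i$ for $i \neq j$. To do so, complete the $d_j$ to a basis, choose three disjoint
groups of $c$ basis vectors with $d_i$ in the $i$-th group, and let $\Lambda_i$ be spanned by the
basis vectors outside that group. The three $n$-manifolds $T \times (\Lambda_i \cap O)$ are in
general position. They will be the sheets of $g$ near $T$.

For a port $(S,j)$, lift the disc bounded by $S$ to the graph $G_j$ of the map
$\tau v_j \from \R^{2l+1} \to \R^q$. The planes $TG_j \oplus (\Lambda_i \cap \R^q)$, for
$i = j+1, j+2$, form a sheet field on the lifted disc. Near its boundary, the disc is the product of
$S$ with a segment in the direction $d_j$ or $-d_j$, the sign being opposite for the $A_i$ and the
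$B_i$. This collar lies in the sheets $j+1$ and $j+2$, and the sheet field on it consists of their
tangent planes. Distinct collars are disjoint outside $T$.

\emph{Step 2: the connected sums.} Place the immersion of \cref{lemma:capsheets} away from the
copies of $T$. To form a connected sum of two pieces, choose an interior point on each, away from the
collars, with a tangent frame and an ordering of the two sheets. Join these points by an arc that
misses the copies of $T$. As $l+1+2c < m$, we can arrange that at its ends the arc is not tangent to
$T_yY + \nu(y') + \nu(y'')$.

Consider triples consisting of an $(l+1)$-frame and two unoriented $c$-planes that form a direct sum
with the tangent line of the arc. At each point of the arc, the space of such triples is connected.
So the triples given at the two ends can be joined along the arc. Attach a thin tube
$S^l \times [0,1]$ along the arc in the directions of the frame, and round the corners. Its tangent
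planes are close to subspaces of the span of the frame and the tangent line. Therefore the two
$c$-planes define a sheet field on the tube. The frames and orderings at the ends were arbitrary, so
we can realise the prescribed orientations and matchings of sheets.

This gives an immersion of $Y$ with a sheet field, and its interior misses the copies of $T$. Since
$2(l+1)<m$, a small perturbation away from the boundary embeds the interior. Thus $L \subset \R^m$.
We shrink $O$ so that $Y$ meets $T \times O$ only in the collars.

\emph{Step 3: the thickening.} We construct an $m$-manifold $U \supset K$, a local diffeomorphism
$F \from U \to \R^m$ extending $f$, and a continuous map $\kappa \from U \to K$ that sends each fibre
of $F$ injectively into a fibre of $f$.

Fix a metric on $K$. Choose $\theta>0$ so that $f$ separates distinct points at distance at most
$3\theta$. Subdivide so that $f$ is simplicial and the simplices of $K$ have diameter less than
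$\theta$. By compactness, for small $\varepsilon$, two points whose images are less than
$2\varepsilon$ apart are at distance either less than $\theta$ or greater than $3\theta$.

For each $x \in K$, take a copy $U_x$ of the open $\varepsilon$-ball about $f(x)$. Glue $U_x$ to
$U_{x'}$ along the whole intersection of the balls whenever $x$ and $x'$ are at distance less than
$\theta$. By the choice of $\varepsilon$, this is an equivalence relation, and the quotient $U$ is a
Hausdorff manifold. The inclusions of the balls define $F$, and their centres form a copy of $K$.

Let $\pi$ be a retraction of a neighbourhood of $L$ onto $L$. Fix a positive
$\eta < 1/(\dim L+1)$. Define $\mu \from L \to L$ by replacing each barycentric coordinate $t$ with
$\max(t-\eta,0)$ and normalising. If $\varepsilon$ is small enough, then for $z \in U_x$ the point
$\mu\pi F(z)$ lies in the smallest simplex containing $f(x)$. Let $\kappa(z)$ be the point over it in
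the smallest simplex containing $x$. This point is within $\theta$ of $x$. Hence glued points of two
balls receive the same value, while points with the same image that are not glued receive different
values. As $f\kappa = \mu\pi F$, the map $\kappa$ is as required.

\emph{Step 4: the closed manifold.} Give $\R^m$ a Riemannian metric that is a product on each
$T \times O$, flat on $O$, and pull it back to $U$. Near $T \times \{i\} \subset K$, take the sheet
$T \times (\Lambda_i \cap O)$. Near the interior of $\wt{Y}$, take the exponential image of the short
vectors in $\xi$ orthogonal to $\wt{Y}$. The sheets are totally geodesic, so the two constructions
agree along the collars. They give an $n$-dimensional submanifold $N_1 \subset U$ containing $K$.
Its tangent planes are in general position at all multiple points of $f$. Hence $F$ is a generic
immersion on a small compact neighbourhood $N_0$ of $K$ in $N_1$, which we take with smooth boundary.

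Let $N \subset U \times \R$ be the boundary of $N_0 \times [-1,0]$, with rounded corners. Its outward
normal in $N_1 \times \R$ is a normal vector field, and it is vertical near $K \times \{0\}$. We
apply the relative form of the compression theorem of Gromov and
Rourke--Sanderson~\cite[2.4.5]{gromov},~\cite{rs}. It says that, if $\dim N < \dim U$, a closed
submanifold $N \subset U \times \R$ with a normal vector field can be isotoped so that the field
becomes vertical, keeping fixed a closed subset of $N$ near which it is already vertical. We obtain
an embedding $(\iota,\psi) \from N \to U \times \R$ in which $\iota$ is an immersion, equal to the
inclusion of $N_0$ near $K$.

By multijet transversality, a small perturbation of $\iota$, fixed near $K$, makes
$g = F \circ \iota$ generic. The map $(\iota,\psi)$ remains an embedding. The inclusion
$K \subset N$ shows that $f \preceq g$. The maps $\kappa \circ \iota$ and $\psi$ show that
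$g \preceq f$.
\end{proof}

We do not need to make this construction effective, because a suitable immersion can be found by
exhaustive search.

\begin{lemma}\label{lemma:search}
Fix $m>n$. Let $f \from K \to L$ be a surjective simplicial immersion for which there is a generic
immersion $g \from N^n \to \R^m$ of a closed manifold with $f \preceq g \preceq f$. Then such a $g$,
in polynomial form, can be computed from $f$.
\end{lemma}

\begin{proof}
We use the Nash--Tognoli theorem, Hardt's triviality theorem, semialgebraic triangulation and the
Tarski--Seidenberg principle; see~\cite{bcr}. Generic immersions of closed manifolds are
stable~\cite[Chapter~III]{gg}. So we may assume that $N$ is a non-singular algebraic set and that $g$
is polynomial, for now with real coefficients.

Triangulate $g(N)$ semialgebraically so that $g$ is a trivial covering over each open simplex. Each
sheet extends continuously to the closed simplex, since its set of limit points over a boundary point
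is connected and finite. As $g$ is an immersion, distinct sheets over a closed simplex are disjoint.
So the sheets triangulate $N$, and $g \from N \to g(N)$ is semialgebraically equivalent to a
simplicial immersion $g'$.

Next we show that a relation $f \preceq f'$ between surjective simplicial immersions has a finite
witness. The map $\alpha$ induces a continuous map $\bar\alpha$ between the targets. Let $\bar\beta$
be a simplicial approximation to $\bar\alpha$ on an iterated barycentric subdivision. Let $\beta(x)$
be the point over $\bar\beta(f(x))$ in the smallest simplex containing $\alpha(x)$. The map $\beta$
is continuous on the preimage under $\alpha$ of each closed simplex, hence everywhere. It covers
$\bar\beta$, so it is simplicial on the corresponding subdivision. Distinct simplices with the same
image under $f'$ are disjoint. Therefore, for $(x,x') \in \Delta_f$, we have $\beta(x)=\beta(x')$
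exactly when $\alpha(x)=\alpha(x')$. So $\beta$ can replace $\alpha$. By compactness, $\psi$ can be
replaced by a function that is linear on the simplices of a further subdivision and rational at its
vertices. Whether such a pair of maps is a witness can be checked by an algorithm.

Now enumerate all simplicial immersions $g'$, all witnesses for $f \preceq g' \preceq f$, and all
bounds on the size of semialgebraic descriptions. For each choice, ask whether there exist, within
these bounds, a polynomial generic immersion of a compact non-singular algebraic $n$-manifold into
$\R^m$ and a semialgebraic equivalence of it with $g'$. This is a first-order sentence about the real
field. So it can be decided, and if it is true, one can compute an example with real algebraic
coefficients. By the preceding paragraphs, the search terminates.
\end{proof}

\begin{theorem}\label{thm:immersions}
Fix $k \geq 2$ and $m > n$ with $2(m+k) < 3(n+1)$. No algorithm decides whether a generic immersion
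of a closed $n$-manifold into $\R^m$ lifts to an embedding into $\R^{m+k}$, even among immersions
that satisfy the double point condition.
\end{theorem}

\begin{proof}
Given a polynomial $P$, compute the system $\Sy$ of \cref{lemma:system} and the map $f_\Sy$. By
\cref{lemma:realisation,lemma:search}, we can compute a generic immersion $g$ with
$f_\Sy \preceq g \preceq f_\Sy$. By \cref{lemma:model,lemma:domination}, it satisfies the double
point condition, and it has a $k$-lifting if and only if $P$ has a rational zero.
\end{proof}

Inside the metastable range, the only task is to test the double point condition. Whether this can
be done depends on the parity of $k$.

\begin{theorem}\label{thm:parity}
Fix $k \geq 2$ and $m>n$ with $2(m+k) \geq 3(n+1)$. The existence of a $k$-lifting of a generic
immersion of a closed $n$-manifold into $\R^m$ is
\begin{enumerate}
\item decidable if $k$ is even or $2n-m \leq 2k-3$;
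\item undecidable if $k$ is odd and $2n-m \geq 2k$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Triangulate the immersion $g$ as in \cref{lemma:search}. The triangulation can be found by the
same kind of search. Since $t(g) \leq 3n-2m \leq 2k-3$, \cref{thm:pl} reduces the problem to the
existence of an equivariant map to $S^{k-1}$ from the finite complex $\Delta_g$, of dimension at most
$2n-m$.

For $k=2$, such a map is a trivialisation of the complexification of the line bundle associated with
the involution. It exists exactly when the integral Bockstein of the first Stiefel--Whitney class of
this line bundle vanishes, which is decidable. For $k \geq 3$ and $2n-m \leq 2k-3$, we
use~\cite{ckv} as before. For even $k \geq 4$, we use Vok\v{r}\'inek's theorem that the existence of
an equivariant map from a finite free $\Z/2$-complex to an odd-dimensional sphere is
decidable~\cite{vok}.

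(2) Now $l \geq 2$ is even. Modify $f_\Sy$ by keeping only the sheets $1$ and $2$ over each copy of
$T$, and using only ports $(S,0)$. The unknowns of a block are now $x_i = \omega_0(A_i)$ and
$y_i = \omega_0(B_i)$. As $\omega_0$ is pulled back from $S^l$, we have
$0 = \omega_0^2[T] = \pm 2(x_1y_1+x_2y_2)$. Conversely, if $x_1y_1+x_2y_2=0$, a map $T \to S^l$ with
these degrees exists, because the attaching map of the top cell goes to
$(x_1y_1+x_2y_2)[\id,\id]$. So the first claim of \cref{lemma:model} holds for the modified map.

The hypothesis $2n-m \geq 2k$ reads $m \geq 2l+2c+2$, so \cref{lemma:capsheets} applies. In Step~1 of
\cref{lemma:realisation}, we now need only $d_0$, $\Lambda_1$ and $\Lambda_2$, and these exist
because $q \geq 2c$. The inequalities $l+1+2c<m$ and $2(l+1)<m$ used in Step~2 still hold. The rest
of the proof of \cref{thm:immersions} is unchanged.
\end{proof}

Thus, for generic immersions into Euclidean space and $k \geq 2$, decidability remains open only when
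$k$ is odd, the dimensions are metastable, and $2n-m$ equals $2k-2$ or $2k-1$. We have also not
treated generic smooth maps with $m=n$ outside the metastable range. That case includes the question
whether every generic map between orientable surfaces has a $2$-lifting; see~\cite[\S1]{mel2}.

\end{document}
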